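# Deciding equality with sums in the monadic metalanguage and in constructive modal logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that βη-equality is decidable in Moggi's monadic metalanguage with extensional sums and the empty type, and that it is complete for monads on finite sets. We prove the same for applicative functors. For the constructive modal logics CK and CS4, with all connectives and with □ lax monoidal, we prove that equality of proofs is decidable and that distinct proofs are separated in a model with finite hom-sets. We also determine when the continuation-passing (CPS) translation of the metalanguage is faithful: two answer types always suffice, while one suffices without the empty type and fails with it.

## 1. Introduction

We study the word problem for a free bicartesian closed category with a modality. There are four cases.

- **Mon:** a strong monad. This is the monadic metalanguage [Mog91], or the proof theory of lax logic [BBP98].
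- **App:** an applicative functor [MP08].
- **CK:** a lax monoidal functor □ acting on a functor ◇ [BPR01, Kak07].
- **CS4:** a lax monoidal comonad □ and a □-strong monad ◇ [BP00, AMPR01].

The difficulty comes from the η-laws for + and 0. Given p : TA → 1+1, the tests p(m) and p(m′) must agree in every branch where m = m′. That equality may depend on the monad laws and on further tests. Moreover, all terms are equal in an inconsistent branch. Ordinary normal forms are therefore far from unique.

### Previous results

*Without modalities.* Friedman [Fri75] and Statman [Sta82] proved the simply typed λ-calculus complete for sets and for finite sets. With binary sums, decidability is due to Ghani [Gha95] (see also [ADHS01]), and completeness for sets to Dougherty and Subrahmanyam [DS00]. Scherer [Sch17] proved decidability and finite completeness with both sums and the empty type.

*With modalities, without sums.* Normalization results are known for the →,□ fragment of CK [Kak07, ACO23], for Fitch-style calculi [VRT22], and for Mon and its subcalculi [Val26a]. Došen and Petrić [DP09] prove coherence theorems without implication.

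*With modalities and sums.* Normalization is known, but the normal forms do not decide extensional equality [BBP98, AS19, Val26b]. Filinski [Fil01] treats sums in a call-by-value calculus, where all functions are effectful and pure tests such as p do not arise.

To my knowledge, neither decidability nor finite completeness was known for any of the four full calculi.

### New results

**Theorem 1.** Equality is decidable in Mon, App, CK and CS4, each with 1, ×, →, 0, + and all their η-laws. Moreover:

1. Unequal terms of Mon or App are separated by a model on the category FinSet of finite sets.
2. Unequal terms of CK or CS4 are separated by a model with finite hom-sets. Models on FinSet do not suffice.

Write K_R A = (A → R) → R. A translation is *faithful* if it preserves and reflects equality.

**Theorem 2.** Let R and S be fresh atomic types.

1. The translation of Mon that replaces T by the product monad K_R × K_S is faithful.
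2. The translation that replaces T by K_R is faithful on terms whose typing derivations do not mention 0.
3. The latter translation is not faithful on all of Mon.

### Method

Kakutani [Kak07] presents □ by an n-ary binder with a law that fuses adjacent boxes. He transfers properties between calculi by CPS translations, and proves completeness of a CPS translation by translating back, following [SF93].

We apply this idea to extensional sums, which he does not consider. For each pair of terms we build a translation into the modality-free calculus, tailored to that pair, which can be read back. Scherer's theorem then applies.

The readback maps follow Meyer and Wand [MW85] and Filinski [Fil94]. At the level of provability, finite products of simple monads appear in [FM02].

## 2. The calculi

The *pure calculus* has types p, 1, A×B, A→B, 0, A+B and the usual terms. Equality in a context Γ is the least congruence, closed under weakening and substitution, that contains the β-laws, the η-laws for 1, × and →, and the following laws.

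- t[L/z] = case(L; x. t[in₁x/z]; y. t[in₂y/z]).
- If Γ ⊢ L : 0, then any two terms of the same type are equal in Γ.

These laws let us *pull out* a case or an abort from any position reachable by substitution. For example,

u[case(L; x.a; y.b)/z] = case(L; x. u[a/z]; y. u[b/z]).

We use one external theorem.

**Theorem S** (Scherer [Sch17]). Equality in the pure calculus is decidable. Two pure terms are equal if and only if they denote the same function under every assignment of finite, possibly empty, sets to the atoms.

### Bodies

Bold letters denote finite, possibly empty, lists. A *body* f : A₁,…,Aₙ ⇒ B is an expression (x₁,…,xₙ).t, with xᵢ : Aᵢ and t : B. We put f(**L**) = t[**L**/**x**].

A *closed* body is typed, and compared for equality, in the context **x** alone. An *open* body may also use the ambient context. Composition is

f∘(h₁,…,hₙ) = (**z**₁,…,**z**ₙ). f(h₁(**z**₁),…,hₙ(**z**ₙ)).

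We also regard term formers as bodies. An axiom between bodies asserts equality at all arguments.

### CK and CS4

Add types □A and ◇A. In CS4 also add term formers ε : □A ⇒ A and η : A ⇒ ◇A. We treat both calculi together using this notation:

| | CK | CS4 |
|---|---|---|
| A⁻ | A | □A |
| C⁺ | C | ◇C |
| e : A⁻ ⇒ A | id | ε |
| e′ : C ⇒ C⁺ | id | η |
| f∗(h₁,…,hₙ) | f∘(h₁,…,hₙ) | f∘(h₁^□,…,hₙ^□) |
| g∗(h₁,…,hₙ;k) | g∘(h₁,…,hₙ,k) | g^◇∘(h₁^□,…,hₙ^□,k) |

For n ≥ 0, closed bodies give new term formers.

- A body f : A₁⁻,…,Aₙ⁻ ⇒ B gives f^□ : □A₁,…,□Aₙ ⇒ □B.
- A body g : A₁⁻,…,Aₙ⁻,B ⇒ C⁺ gives g^◇ : □A₁,…,□Aₙ,◇B ⇒ ◇C.

The axioms are:

- **(U)** e^□ = id and e′^◇ = id.
- **(F□)** f^□∘(h₁^□,…,hₙ^□) = (f∗**h**)^□.
- **(F◇)** g^◇∘(h₁^□,…,hₙ^□,k^◇) = (g∗(**h**;k))^◇.
- **(C)** In CS4 only: ε∘f^□ = f and g^◇∘(id,…,id,η) = g.

In CK, the term ((**x**).t)^□(**L**) is Kakutani's "box **x** be **L** in t". The □-axioms are equivalent to his identity and fusion laws.

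### App and Mon

App is the ◇-free part of CK with open bodies. Its nullary box is `pure`, and its n-ary box is `liftAn`.

Mon has types TA, terms ηa and "let x = L in t", and the three monad laws. If we write T as ◇ and "let x = L in t" as ((x).t)^◇(L), then Mon is the □-free part of CS4 with open bodies. We use this notation in Section 3.

### Models

A model of CK or CS4 is a bicartesian closed category with an interpretation of the atoms, object maps □ and ◇, and the above operations on morphisms, satisfying the axioms. Here f∘(h₁,…,hₙ) means f∘(h₁×…×hₙ). We suppress the associativity and unit isomorphisms of products.

For Mon and App we need only models on FinSet, where the operations act on arbitrary functions. In all cases interpretation is sound, by induction on derivations.

## 3. Normal forms

We need normal forms to exist, but not to be unique. Using whichever clauses belong to the calculus, define *neutral* terms n and *normal* terms v by

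n ::= x | n v | πᵢn | εn

v ::= n (at atomic type) | ⟨⟩ | ⟨v,v⟩ | λx.v | inᵢv | abort n | case(n; x.v; y.v) | ηv | f^□(**n**) | g^◇(**n**,n),

where the terms of f and g are normal.

**Lemma 3.** In each calculus, every term equals a normal term, and one can be computed.

*Proof.* We use a standard reducibility argument with case trees (compare [AS19]). A *neutral substitution* replaces variables by neutral terms. Weakenings are examples. Neutral substitutions preserve neutral and normal terms.

Define sets 𝓡_A(Γ) of terms by induction on A.

- 𝓡₁ contains every term of type 1.
- t ∈ 𝓡_{A×B} if π₁t ∈ 𝓡_A and π₂t ∈ 𝓡_B.
- t ∈ 𝓡_{A→B} if t[σ]a ∈ 𝓡_B for every neutral substitution σ and every a ∈ 𝓡_A in the new context.

For any other type A, let 𝓡_A be the least family that contains the generators in the table and is closed under equality and the following rule.

**(S)** It contains abort n, and it contains case(n; x.a; y.b) whenever it contains a and b in the extended contexts.

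| Type | Generators |
|---|---|
| p | neutral terms |
| 0 | none |
| A₁+A₂ | inᵢa, for a ∈ 𝓡_{Aᵢ} |
| □B | f^□(**n**), for f ∈ 𝓡_B |
| ◇C in CK | g^◇(**n**,n), for g ∈ 𝓡_C |
| ◇C in CS4 and Mon | ηa, for a ∈ 𝓡_C; inductively, g^◇(**n**,n), for g ∈ 𝓡_{◇C} |

A body belongs to 𝓡 when its term does, in the context where that term is typed. The *height* of a member is the least height of its generation, not counting uses of equality.

Induction on A gives four facts.

(a) 𝓡_A is stable under neutral substitutions, which do not increase height.

(b) 𝓡_A is closed under equality and (S).

(c) 𝓡_A contains all neutral terms of type A.

(d) Every member of 𝓡_A equals a normal term.

For generated families, (a) and (d) follow by induction on generation. For (c), use the appropriate one of

n = abort n,  n = case(n; x.in₁x; y.in₂y),  n = e^□(n),  n = e′^◇(n).

At function types, (a) holds because neutral substitutions compose, and (b) follows by pulling out. Fact (c) follows by normalizing the argument. Fact (d) follows from t = λx.tx, since x ∈ 𝓡. Products are treated componentwise.

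We now prove by induction on t that t[ρ] ∈ 𝓡 whenever ρ maps each variable into 𝓡. Suppose that an argument of a term former lies in a generated family. By pulling out its case tree and using (a) and (b), we may assume that the argument is a generator.

With this observation the pure cases follow by β, and the case of η is immediate. The remaining cases are as follows.

*Case εL.* We may assume L[ρ] = f^□(**n**). By (C) the term equals f(**n**), which lies in 𝓡 by (a).

*Case of a box f^□.* We may assume that the arguments are hᵢ^□(**n**ᵢ), with hᵢ ∈ 𝓡. By (F□) the term equals (f[ρ]∗**h**)^□(**n**₁,…,**n**ₙ). The new body is obtained from f by substituting members of 𝓡. For the bound variables these are hᵢ(**z**ᵢ), or hᵢ^□(**z**ᵢ) in CS4. The induction hypothesis for f therefore shows that the term is a generator.

*Case of a diamond g^◇ in CK.* The same argument applies, using (F◇).

*Case of a diamond g^◇ in CS4 and Mon.* We show that g[ρ]^◇(**P**,L) ∈ 𝓡 for all **P**, L ∈ 𝓡. We use an inner induction on the height of L, for all contexts and, in Mon, all ρ.

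- If L comes from (S), pull out the case or abort.
- If L = ηa, use (C) and the outer hypothesis for g.
- If L = k^◇(**n**,n), we may assume Pᵢ = hᵢ^□(**n**ᵢ). By (F◇) we obtain a diamond with neutral arguments, whose body has the term g[ρ]^◇(h₁^□(**z**₁),…,hₙ^□(**z**ₙ), k(**z**,y)). Each hᵢ^□(**z**ᵢ) is a generator, and k(**z**,y) has smaller height than L. The inner hypothesis puts this body in 𝓡.

Take ρ to be the identity, using (c), and apply (d). A normal form can then be found by enumerating derivations. ∎

**Corollary 4.** It is decidable whether there is a term Γ ⊢ t : A.

*Proof.* Every type in a normal derivation is a subformula of Γ or A. Erase terms and regard contexts as sets. There are finitely many sequents over these subformulas. There are also finitely many rule instances, since repeating an argument of a modal rule adds no new premise. Compute the least set of sequents closed under the rules. ∎

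## 4. Reading a translation back

Fix normal terms Γ ⊢ t, u : A. Let Σ be the finite set of subformulas of the types in their derivations.

A *translation* sends each type B to a pure type B°, which may contain fresh atoms, and each term Δ ⊢ a : B to a pure term Δ° ⊢ a° : B°. It must fix the old atoms and the variables, and commute with the pure type and term formers.

To read a translation back, first substitute source types for its fresh atoms. This turns B° and a° into a source type B• and a source term a•. Then choose closed source terms

↑_B : B → B•  and  ↓_B : B• → B,  for B ∈ Σ.

At atoms, 0 and 1 these are identities. At products and sums they act componentwise. At function types,

↑f = λa. ↑(f(↓a)),  ↓F = λa. ↓(F(↑a)).

At modal types they will be chosen separately for each calculus.

Let a^♯ be a• with ↑x substituted for each variable x of its context. We want the following equations for neutral and normal subterms:

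**(R)** n^♯ = ↑n,  ↓(v^♯) = v.

**Lemma 5.** Suppose that, for each occurrence of a modal term former in t or u, (R) for its immediate subterms implies (R) for that occurrence. Then t° = u° implies t = u.

*Proof.* We prove (R) by induction. Only the pure clauses remain to be checked. Variables, projections, atomic neutrals, units, pairs and injections are immediate. For application and abstraction,

(n v)^♯ = (↑n)(v^♯) = ↑(n(↓v^♯)) = ↑(n v),

↓((λx.v)^♯) = λx. ↓(v^♯) = λx.v.

For case, the induction hypothesis gives n^♯ = case(n; x.in₁↑x; y.in₂↑y). Pulling out this case gives

↓(case(n; x.v; y.v′)^♯) = case(n; x.↓v^♯; y.↓v′^♯) = case(n; x.v; y.v′).

For abort n, the context is inconsistent, so all equations hold.

Finally, the pure laws are among the source laws and are stable under substitution of types. Hence t° = u° gives t^♯ = u^♯, and so t = ↓t^♯ = ↓u^♯ = u. ∎

## 5. Monads

### Proof of Theorem 1 for Mon

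Let I = {B : TB ∈ Σ}. Take one fresh answer type R_B for each B ∈ I, and translate T as the product of the corresponding continuation monads:

(TA)° = ∏_{B∈I} ((A° → R_B) → R_B),

(ηa)° = ⟨λk. k a°⟩_{B∈I},

(let x = L in a)° = ⟨λk. (π_B L°)(λx. (π_B a°) k)⟩_{B∈I}.

The monad laws hold by pure βη, so the translation preserves equality.

To read it back, substitute TB for R_B and define

↑_{TA} m = ⟨λk. let x = m in k(↑_A x)⟩_{B∈I},

↓_{TA} φ = (π_A φ) κ_A,  where κ_A = λa. η(↓_A a).

Thus each type TA has its own component from which it can be recovered. No type is required to be inhabited.

We check the two modal clauses of Lemma 5. First,

↓((ηv)^♯) = η(↓v^♯) = ηv.

Second, let v have type TC. Using n^♯ = ↑n, we get

↓((let x = n in v)^♯) = (let x = n in (π_C v^♯) κ_C) = (let x = n in ↓v^♯) = (let x = n in v).

Hence t = u if and only if t° = u°. By Lemma 3 and Theorem S, equality is decidable.

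If t ≠ u, Theorem S gives finite sets, for the old atoms and for the R_B, that separate t° and u°. Thus the monad ∏_B K_{R_B} on FinSet separates t and u. ∎

### Proof of Theorem 2

We reduce the number of answer types by Friedman's method of partial surjections [Fri75].

**Lemma 6.** Let j : T → T′ be a componentwise injective morphism of monads on FinSet, and suppose that T preserves injections. Let ⟦–⟧ and ⟦–⟧′ be interpretations using T and T′, with ⟦p⟧ ⊆ ⟦p⟧′ for all atoms. Suppose that ⟦A⟧ ≠ ∅ implies ⟦A⟧′ ≠ ∅ for all A ∈ Σ. If ⟦–⟧ separates t and u, then so does ⟦–⟧′.

*Proof.* For A ∈ Σ we define a subset D_A ⊆ ⟦A⟧′ and a surjection q_A : D_A → ⟦A⟧. At atoms take D_p = ⟦p⟧ and the identity. Treat 0, 1, sums and products componentwise.

Put f′ ∈ D_{A→B}, with q f′ = f, when

f′a ∈ D_B and q(f′a) = f(qa) for all a ∈ D_A.

The function f is unique because q_A is onto. Every f arises in this way: choose preimages on D_A, and outside D_A use any element of the nonempty set ⟦A→B⟧′.

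For TA, the composite ι : T(D_A) → T⟦A⟧′ → T′⟦A⟧′ is injective. Let D_{TA} be its image, and put q(ιd) = T(q_A)(d). This is onto because q_A has a section.

By induction on terms, an environment in D gives a value in D, and q commutes with evaluation. The pure cases follow from the definitions, and η follows by naturality.

For let, write ≫= for bind. The induction hypotheses say that the primed computation is ιd and that the primed continuation restricts on D_A to ι∘c, for some d ∈ T(D_A) and c : D_A → T(D_B). Since j is a monad morphism, the primed result is ι(d ≫= c). Its image under q is T(q_B)(d ≫= c), which is the unprimed result.

Now lift a separating environment along q. The two primed values have different images under q, so they differ. ∎

Both translations in Theorem 2 preserve equality. Suppose that t ≠ u. We have shown that some T = ∏ᵢ K_{Rᵢ} on FinSet separates them. Lemma 6 does not need normality, so we apply it to the given terms.

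The set K_∅X is empty if X is empty, and is a singleton otherwise. For nonempty Rᵢ, the functor K_{Rᵢ} preserves injections, because functions into Rᵢ extend along injections. Hence T preserves injections.

Let R be the product of the nonempty Rᵢ. Define

j₀ : T → K_R,  j₀(φ) = λk. ⟨φᵢ(πᵢ∘k)⟩ᵢ.

This preserves unit and bind, coordinate by coordinate. It is injective for two reasons. Every function X → Rᵢ with Rᵢ nonempty has the form πᵢ∘k, and each omitted factor K_∅X has at most one element.

*Part 1.* Let S = ∅ if some Rᵢ is empty, and let S = 1 otherwise. Pair j₀ with the unique morphism T → K_S. This gives an injective morphism T → T′ = K_R × K_S.

Each of TX and T′X is empty exactly when both S and X are empty. Keep the same sets for the atoms. By induction, the two interpretations have the same empty types. Lemma 6 shows that T′ separates t and u, so their translations are unequal.

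*Part 2.* Take T′ = K_R and j = j₀, and add a point to each atom. Every type not mentioning 0 now has a nonempty primed interpretation. Apply Lemma 6.

*Part 3.* Consider the equation

h : T0 → 0 ⊢ η(true) = η(false) : T(1+1).

It fails for the identity monad on FinSet, so it is not derivable. The translated terms are λk.k true and λk.k false. Under the binder k, the term h(λz.k true) has type 0. The translated terms are therefore equal. ∎

## 6. Applicative functors

A free applicative functor records arbitrarily long lists of computations [CK14], so it is not a pure type. We need a finite version that still satisfies the laws and can still be read back.

For this section and the next, let I = {A : □A ∈ Σ}. Choose N ≥ 2 greater than the number of arguments of every box and diamond in t and u.

For a word w over I, obtain ⌊w⌋ by deleting every occurrence of a letter after its N-th occurrence. Call w *reduced* if w = ⌊w⌋. There are finitely many reduced words.

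If occurrences carry labels, the retained occurrences keep their labels. With or without labels,

⌊w₁ ⌊w⌋ w₂⌋ = ⌊w₁ w w₂⌋.  (1)

For a family (β_A) and a word w = A₁…Aₙ, write β_w = β_{A₁}×…×β_{Aₙ}.

### Proof of Theorem 1 for App

Given finite sets α_A and β_A for A ∈ I, define

□X = Σ_{w reduced} β_w × (α_w → X).  (2)

Regard an element of β_w as a labelling of w.

For any word w, define c_w : α_{⌊w⌋} → α_w as follows. The l-th occurrence of A in w receives the value at the min(l,N)-th occurrence of A in ⌊w⌋.

For F : X₁×…×Xₙ → Y, define F^□ on elements (wᵢ,bᵢ,hᵢ) by putting w = w₁…wₙ and returning

(⌊w⌋, the retained labels, F∘(h₁×…×hₙ)∘c_w).

Axiom (U) is immediate. For (F□), the words and labels on the two sides agree by (1). To compare the functions, consider the l-th occurrence of a letter in one inner concatenation. Suppose that the earlier inner concatenations contain that letter l₁,…,l_r times. The two sides assign it the same value because

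min( min(l₁,N) + … + min(l_r,N) + min(l,N), N ) = min(l₁+…+l_r+l, N).

Thus (2) is a model on FinSet.

Now regard α_A and β_A as fresh atoms. Then (2) is a pure type, and F^□ is defined by a finite case analysis on the words wᵢ. This gives a translation, whose value under any assignment of finite sets is the interpretation in the model (2). By Theorem S, it preserves equality.

To read it back, substitute A for α_A and □A for β_A. Define

↑_{□A} z = in_A⟨z, ↑_A⟩,

↓_{□B}(in_w⟨**z**,h⟩) = ((**x**). ↓_B(h⟨**x**⟩))^□(**z**).

Consider a subterm f^□(**n**) of t or u, where f = (**x**).v and the types of **x** form the word w. Since w has length less than N, no deletion occurs. From nᵢ^♯ = ↑nᵢ we get

(f^□(**n**))^♯ = in_w⟨**n**, λ⟨**x**⟩. v^♯⟩.

Applying ↓ gives ((**x**).↓v^♯)^□(**n**) = f^□(**n**).

By Lemma 5, t = u if and only if t° = u°. Theorem S now gives decidability and separation in FinSet. ∎

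## 7. CK and CS4

A closed body cannot be read back from a function that depends on the ambient context. We instead record each body as a morphism in a previously constructed model, and use induction on the nesting of bodies.

Call a model 𝓜 *good* if its hom-sets are finite and, whenever 𝓜(⟦Γ⟧,⟦A⟧) is nonempty, there is a term Γ ⊢ a : A.

The provability preorder 𝓗 is a good model. Its objects are the types, and it has one arrow A → B exactly when there is a term x : A ⊢ b : B. Nonempty finite products of good models are good.

### 7.1 Finite actions

Fix a good model 𝓜. Let I and N be as in Section 6, and let J = {B : ◇B ∈ Σ}. Fix finite sets β_A for A ∈ I and γ_B for B ∈ J. For w = A₁…Aₙ, put

G_w = ⟦A₁⁻⟧×…×⟦Aₙ⁻⟧ in 𝓜.

In any model, ∗ has the unit laws

e∗(h) = h,  e′∗(;k) = k,  f∗(e,…,e) = f,  g∗(e,…,e;e′) = g.  (3)

It also has the associativity laws

(f∗**h**)∗(**l**₁,…,**l**ₙ) = f∗(h₁∗**l**₁,…,hₙ∗**l**ₙ),

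(g∗(**h**;k))∗(**l**₁,…,**l**ₙ,**l**;m) = g∗(h₁∗**l**₁,…,hₙ∗**l**ₙ; k∗(**l**;m)).

In CK these are laws of composition. In CS4, (3) follows from (U) and (C). Associativity follows by expanding ∗ and applying (F□) and (F◇).

For an object a of 𝓜, consider two kinds of record.

- A *box record* is a pair (ω,h). Here ω is a word w labelled by an element of β_w, and h : G_w → a.
- A *diamond record* is a tuple (ω,B,c,k). Here ω is as before, B ∈ J, c ∈ γ_B, and k : G_w×⟦B⟧ → a⁺.

Morphisms f : a₁⁻×…×aₙ⁻ → b and g : a₁⁻×…×aₙ⁻×b → d⁺ act on records:

f·((ω₁,h₁),…,(ωₙ,hₙ)) = (ω₁…ωₙ, f∗**h**),

g·((ω₁,h₁),…,(ωₙ,hₙ); (ω,B,c,k)) = (ω₁…ωₙω, B, c, g∗(**h**;k)).

The laws of ∗ give

e·φ = φ,  e′·ψ = ψ,  (4)

f·(h₁·**φ**₁,…,hₙ·**φ**ₙ) = (f∗**h**)·(**φ**₁,…,**φ**ₙ),  (5)

g·(h₁·**φ**₁,…,hₙ·**φ**ₙ; k·(**φ**;ψ)) = (g∗(**h**;k))·(**φ**₁,…,**φ**ₙ,**φ**;ψ).  (6)

Call a word *saturated* if some letter occurs at least N times. Identify two records over a when both words are saturated, their labelled reductions ⌊ω⌋ agree, and, for diamond records, their pairs (B,c) agree. The morphisms in such records need not agree.

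A word containing a saturated factor is saturated. Together with (1), this shows that the actions respect the identification. Let Φa and Ψa be the resulting sets of classes of box and diamond records. They satisfy (4)–(6).

These sets are finite and have the explicit form

Φa = Σ_{(w,ξ)} β_w,  Ψa = Σ_{(w,B,ξ)} β_w × γ_B.  (7)

We call the indices *tags*. In a tag for Φa, the word w is reduced, and ξ is as follows.

- If w is unsaturated, ξ ranges over 𝓜(G_w,a).
- If w is saturated, ξ is a single placeholder, present exactly when 𝓜(G_w,a) is nonempty.

Tags for Ψa are defined in the same way from 𝓜(G_w×⟦B⟧,a⁺).

This description is correct because w and ⌊w⌋ have the same letters. There are therefore morphisms in both directions between G_w and G_{⌊w⌋}, and reduction does not affect whether the hom-sets are empty.

In the form (7), an action computes its output tag from the input tags alone. It then copies some of the input labels, in positions that depend only on the tags. Hence **each action is defined by a pure term, uniformly in the sets β_A and γ_B.**

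### 7.2 Extending a model

We put a modal structure on the bicartesian closed category 𝓜′ = 𝓜 × FinSet. Its objects are pairs (a,X), and its morphisms are pairs (f,F). Each atom p is interpreted as (⟦p⟧,X_p), for any finite set X_p.

On first components all operations are those of 𝓜. We specify the second components.

**For CK**, put

□(a,X) = (□a, Φa),  ◇(a,X) = (◇a, Ψa).

The second components of (f,F)^□ and (g,F)^◇ are the actions of f and g. The axioms are exactly (4)–(6).

**For CS4**, put

□(a,X) = (□a, X×Φa),  ◇(a,X) = (◇a, X+Ψa).

The second components of ε and η are π₁ and in₁. Those of (f,F)^□ and (g,F)^◇ are

F^□(**z**) = (F(**z**), f·π₂**z**),

F^◇(**z**, in₁y) = F(**z**,y),

F^◇(**z**, in₂ψ) = in₂(g·(π₂**z**;ψ)).

Axiom (C) holds by definition, and (U) follows from (4).

For the fusion axioms, let the inner morphisms be (hᵢ,Hᵢ) and (k,K). Write **y** for the list of values Hᵢ^□(**z**ᵢ).

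- In (F□), both sides have first coordinate F(**y**). Their second coordinates agree by (5).
- In (F◇), if the last input is in₁x, both sides give F^◇(**y**,K(**z**,x)). If it is in₂ψ, they agree by (6).

Thus 𝓜′ is a model in both cases. It is good, because the first component of every interpretation is the interpretation in 𝓜.

Call a model a *tower* if it is obtained from 𝓗 by finitely many binary products and extensions of this kind, with any finite parameters. Every tower is good.

### 7.3 Separation

**Proposition 7.** Unequal normal terms t and u are separated by a tower.

*Proof.* We use induction on the maximum nesting depth of bodies in t and u.

The term of each body occurring in t or u is normal and has smaller depth. For every unequal pair of such bodies with the same argument and result types, the induction hypothesis gives a separating tower. Let 𝓜 be the product of 𝓗 and these finitely many towers. At depth zero, 𝓜 = 𝓗. We have:

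**(†)** Two bodies occurring in t or u, with the same types and the same interpretation in 𝓜, are equal.

*The translation.* Regard β_A and γ_B as fresh atoms, so that the sums in (7) are pure types. In CK put

(□A)° = Φ⟦A⟧,  (◇A)° = Ψ⟦A⟧.

In CS4 put

(□A)° = A°×Φ⟦A⟧,  (◇A)° = A°+Ψ⟦A⟧.

Translate the modal term formers by the formulas of Section 7.2. For a source body b, use ⟦b⟧ as the acting morphism of 𝓜 and b° as F. The results are pure terms, by Section 7.1.

Under any assignment of finite sets to the atoms, a° denotes the second component of the interpretation of a in the corresponding extension 𝓜′. By Theorem S, it therefore suffices to prove t° ≠ u°.

*The readback.* Substitute □A for β_A and ◇B for γ_B.

For each □C ∈ Σ and each tag τ = (A₁…Aₙ,ξ) of Φ⟦C⟧, choose a closed body

f_{C,τ} : A₁⁻,…,Aₙ⁻ ⇒ C.

If the word is unsaturated and some body in t or u has these types and has interpretation ξ, choose such a body. Otherwise choose any body of these types. One exists because the hom-set belonging to the tag is nonempty and 𝓜 is good.

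Choose bodies g_{C,τ} for the tags of Ψ⟦C⟧, for ◇C ∈ Σ, in the same way. Define by cases

read_□(in_τ⟨**z**⟩) = (f_{C,τ})^□(**z**),

read_◇(in_τ⟨**z**,y⟩) = (g_{C,τ})^◇(**z**,y).

For z : □A, let φ_z be z injected at the tag (A,e). For y : ◇B, let ψ_y be y injected at the tag (empty word,B,e′). Both words are unsaturated, since N ≥ 2. Now define:

| | CK | CS4 |
|---|---|---|
| ↑_{□A} z | φ_z | ⟨↑_A(εz), φ_z⟩ |
| ↓_{□C} | read_□ | read_□∘π₂ |
| ↑_{◇B} y | ψ_y | in₂ψ_y |
| ↓_{◇C} | read_◇ | [η∘↓_C, read_◇] |

*The modal clauses of Lemma 5.* In CS4,

(εn)^♯ = π₁(↑n) = ↑(εn),  ↓((ηv)^♯) = η(↓v^♯) = ηv.

Next consider a subterm f^□(**n**) : □C, in either calculus. Let its arguments have types □A₁,…,□Aₙ, and put w = A₁…Aₙ. This word has length less than N, so it is unsaturated.

Since nᵢ^♯ = ↑nᵢ, the Φ-component of (f^□(**n**))^♯ is ⟦f⟧·(φ_{n₁},…,φ_{nₙ}). Its labels are **n**. By (3), its tag is

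τ = (w, ⟦f⟧∗(e,…,e)) = (w,⟦f⟧).

Applying ↓ gives (f_{C,τ})^□(**n**). By the choice of f_{C,τ} and by (†), this equals f^□(**n**).

Finally consider g^◇(**n**,n) : ◇C, with n : ◇B. In CS4, the equation n^♯ = in₂ψ_n selects the Ψ-branch. In either calculus we obtain a record with labels **n**, n and tag

τ = (w, B, ⟦g⟧∗(e,…,e;e′)) = (w,B,⟦g⟧).

Applying ↓ gives (g_{C,τ})^◇(**n**,n), which equals g^◇(**n**,n) by (†).

Lemma 5 now shows that t ≠ u implies t° ≠ u°. ∎

### 7.4 Proof of Theorem 1 for CK and CS4

Lemma 3 and Proposition 7 give separation by a model with finite hom-sets.

Every tower has a finite description. Its hom-sets and operations are computable from that description, by Corollary 4 for 𝓗 and by the explicit formulas for products and extensions.

To decide whether t = u, enumerate derivations and towers in parallel. Stop on finding either a derivation of t = u or a tower that separates the terms. By soundness and Proposition 7, exactly one of these exists.

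It remains to show that FinSet does not suffice. Consider

h : □(p + (p→0)) → 0 ⊢ true = false : 1+1.

In any model on FinSet, p + (p→0) has an element. The nullary box gives an element of its □. The context is therefore empty, and the equation holds.

Now take the category {0 < ½ < 1} × FinSet, with ◇ the identity. Put □(a,X) = (a,X) if a = 1, and □(a,X) = (0,∅) otherwise. Let ε be the inclusion and η the identity. If a boxed argument object is initial, let f^□ and g^◇ be the unique maps from the initial object. Otherwise let them be f and g.

This is a model of both calculi, since each axiom either has an initial domain or reduces to an identity. Interpret p as (½,∅). The context then denotes the terminal object, and true and false differ. Hence the equation is not derivable. ∎

## 8. Scope

For CK and CS4 we have used the lax monoidal equations, as in Kakutani's basic calculus. Some calculi also identify boxes up to exchange, weakening or contraction of their arguments [Kak07, §6; ACO23]. Those are different equational theories, and the proof above does not decide them. This issue does not arise for Mon and App, which have their standard laws.
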